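\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of Laudal's Lemma in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonacini found the bounds on the degree of a reduced curve $C\subset\mathbb P^3$ in characteristic $p$ which force $C$ to lie on a surface of degree $s$ when its generic plane section lies on an integral curve of degree $s$. We give a short proof of her theorem. The study of inseparable projections from incidence varieties is replaced by a single application of the Leibniz rule in the Rao module of $C$.
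\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $k$ be an algebraically closed field, let $C\subset\mathbb P^3_k$ be a reduced curve of degree $d$ and let $\Gamma$ be its generic plane section. The lifting problem asks when a plane curve through $\Gamma$ gives rise to a surface of the same degree through $C$. The classical answer is due to Laudal and to Gruson and Peskine:

\begin{thm}[Laudal's Lemma, \cite{Lau}, \cite{GP}] \label{T:0}
In characteristic $0$, if $d>s^2+1$ and $\Gamma$ lies on an integral plane curve of degree $s$, then $C$ lies on a surface of degree $s$.
\end{thm}

In positive characteristic the case $s=1$ was studied by Hartshorne \cite{Har} and the case $s=2$ by Bonacini \cite{Bon1}. Bonacini then showed that Theorem \ref{T:0} fails in general, and she proved the following substitute, whose bound for connected curves is sharp:

\begin{thm}[{\cite[Theorem 1.2]{Bon2}}] \label{T:1}
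Assume that $\operatorname{char}k=p>0$ and that $\Gamma$ lies on an integral plane curve of degree $s$. Then $C$ lies on a surface of degree $s$ in each of the following cases:
\begin{enumerate}
\item $C$ is connected, $s\le p$ and $d>s^2+1$;
\item $C$ is connected, $p<s$ and $d>s^2+p^{2n}$, where $p^n<s\le p^{n+1}$ (for instance, $d>2s^2-2s+1$);
\item $s<p$ and $d>s^2+1$;
\item $p\le s$ and $d>s^2+p^{2n}$, where $p^n\le s<p^{n+1}$ (for instance, $d>2s^2$).
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{T:1}.

We first fix the terminology. Curves have pure dimension one. Let $R=k[x_0,\dots,x_3]$, let $t_1,t_2,t_3$ be indeterminates and let $K$ be any field containing $k(t_1,t_2,t_3)$. A subscript $K$ denotes extension of scalars from $k$ to $K$. The generic plane $H\subset\mathbb P^3_K$ is defined by:
\[\ell=x_0+t_1x_1+t_2x_2+t_3x_3,\]
so that $x_1,x_2,x_3$ are coordinates on $H$, and $\Gamma=C_K\cap H$. The hypothesis of Theorem \ref{T:1} is needed for just one such $K$. This covers the fibre over the generic point of $\check{\mathbb P}^3$ as well as the geometric generic fibre. It also covers the hypothesis that the section by a general plane defined over $k$ lies on an integral curve of degree $s$, since the pairs formed by a plane and such a curve make up a constructible set, which then dominates $\check{\mathbb P}^3$.

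Here is an outline of the proof. If $C$ lies on no surface of degree $s$, then $\ell$ kills a nonzero element of degree $s-1$ of the Rao module. In Section 2 we differentiate a suitable relation $\ell^j\beta=0$ with respect to $t_i^q$, where $q$ is the largest power of $p$ dividing $j$. This gives a nonzero class in $H^1(\mathscr I_\Gamma(s-j))$ killed by $x_1^q,x_2^q,x_3^q$. In Section 3 we show that such a class forces $d\le s^2+q^2$. Since the Rao module vanishes in negative degrees, $q\le j\le s$, and the theorem follows in Section 4. In Section 5 we look at the argument on the extremal curves.

The proof in \cite{Bon2} spreads the plane curve out to a hypersurface in the point--plane incidence variety, factors its projection to $\mathbb P^3$ through a relative Frobenius morphism and a generically smooth map, and restricts the resulting sequence of differentials to a plane. The factorization rests on a long computation with bihomogeneous polynomials. None of these steps is needed here, and we use only standard facts about sheaves on projective space.

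Several of our ingredients come from earlier work. The cohomological approach to lifting in characteristic $0$ is due to Strano \cite{Str} and to Huneke and Ulrich \cite{HU}; Lemma \ref{L:1} is a characteristic $p$ form of the Socle Lemma of \cite{HU}, and differentiating with respect to the coefficients of the plane is a classical device in this subject. The rank two bundle of Section 3 and the inequality for its second Chern class are those of Gruson and Peskine \cite{GP}, in the Frobenius twisted form of \cite{Bon2}; we prove what we need. Bounding $q$ by the initial degree of the Rao module is also an idea of \cite{Bon2}, and \cite{Bon3} bounds $q$ in terms of the divisibility by $\ell$ of a non-lifting class. Our contribution is to obtain both $q$ and the bundle directly from the Rao module.

\section{Generic linear forms in characteristic $p$}

In this section $\operatorname{char}k=p>0$. We count $1$ among the powers of $p$.

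\begin{lemma} \label{L:1}
Let $M$ be a graded $R$-module with $M_m=0$ for $m\ll0$, and suppose that $\ell\colon (M_K)_{s-1}\rightarrow (M_K)_s$ is not injective. Then there exist a power $q$ of $p$ and a nonzero element $\xi\in M_K/\ell M_K$, homogeneous of degree $a\le s-q$, such that:
\[x_1^q\xi=x_2^q\xi=x_3^q\xi=0.\]
\end{lemma}
\begin{proof}
For $j\ge0$ let:
\[Z_j=\operatorname{Ker}\big(\ell^j\colon (M_K)_{s-j}\rightarrow (M_K)_s\big).\]
Then $Z_0=0$, $Z_1\ne0$ and $Z_j=0$ for $j\gg0$. The last nonzero $Z_j$ is not contained in $\ell M_K$, because $0\ne\ell\gamma\in Z_j$, with $\gamma$ homogeneous, gives $0\ne\gamma\in Z_{j+1}$. So we may take the \emph{least} $j$ such that $Z_j\not\subset\ell M_K$. We have $j\ge1$; write $j=bq$, with $q$ a power of $p$ and $p\nmid b$.

Put $u_i=t_i^q$ and $L=k(u_1,u_2,u_3)\subset K$. The form:
\[\ell^q=x_0^q+u_1x_1^q+u_2x_2^q+u_3x_3^q\]
has coefficients in $L$, and hence so does $\ell^j=(\ell^q)^b$. Therefore $Z_j$ is spanned over $K$ by elements of $M\otimes_kL$, and one of them, say $\beta$, is not in $\ell M_K$. For $i=1,2,3$ let $\partial_i=\partial/\partial u_i$ act on $R\otimes_kL$ and on $M\otimes_kL$ through the second factor. It preserves degrees and $\partial_i(\ell^q)=x_i^q$. By the Leibniz rule:
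\[0=\partial_i\big((\ell^q)^b\beta\big)=\ell^{j-q}\big(b\,x_i^q\beta+\ell^q\,\partial_i\beta\big).\]
Thus $b\,x_i^q\beta+\ell^q\partial_i\beta$ belongs to $Z_{j-q}$, which is contained in $\ell M_K$ by the minimality of $j$. Since $b\ne0$ in $k$, we get $x_i^q\beta\in\ell M_K$. The class $\xi$ of $\beta$ has degree $s-j\le s-q$ and is the required element.
\end{proof}

\section{Points on an integral plane curve}

The results of this section hold in every characteristic. We begin with the inequality used by Gruson and Peskine.

\begin{lemma} \label{L:2}
Let $\mathscr N$ be a rank two vector bundle on $\mathbb P^2$, over an algebraically closed field, with $c_1(\mathscr N)\le0$ and $H^0(\mathscr N(-1))=0$. Then $c_2(\mathscr N)\ge0$.
\end{lemma}
\begin{proof}
Put $e=-c_1(\mathscr N)$ and suppose that $c_2(\mathscr N)<0$. Since $\mathscr N^\vee\cong\mathscr N(e)$, Serre duality gives $h^2(\mathscr N(e))=h^0(\mathscr N(-3))=0$. So, by Riemann--Roch:
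\[h^0(\mathscr N(e))\ge\chi(\mathscr N(e))=2+\frac{e(e+3)}{2}-c_2(\mathscr N)>0.\]
Hence the least $m$ with $H^0(\mathscr N(m))\ne0$ satisfies $0\le m\le e$. By minimality a nonzero section of $\mathscr N(m)$ vanishes on no curve, so its zero scheme is finite, of length $c_2(\mathscr N(m))$. But $c_2(\mathscr N(m))=c_2(\mathscr N)-m(e-m)<0$, a contradiction.
\end{proof}

Now let $K$ be any field, let $H=\operatorname{Proj}K[x_1,x_2,x_3]$ and write $\mathscr O=\mathscr O_H$. All ideal sheaves in the rest of this section are taken in $\mathscr O$.

\begin{prop} \label{P:1}
Let $D\subset H$ be an integral curve of degree $s$ and let $\Gamma\subset D$ be a finite subscheme. Let $1\le q\le s$ and $a\le s-q$. If some nonzero $\xi\in H^1(\mathscr I_\Gamma(a))$ is killed by $x_1^q$, $x_2^q$ and $x_3^q$, then:
\[\deg\Gamma\le s^2+q^2.\]
\end{prop}
\begin{proof}
The forms $x_1^q,x_2^q,x_3^q$ have no common zero, so they define a rank two vector bundle $\mathscr Q$:
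\begin{equation} \label{S:1}
0\rightarrow\mathscr O(-q)\rightarrow\mathscr O^{\oplus3}\rightarrow\mathscr Q\rightarrow0.
\end{equation}
Note that $\bigwedge^2\mathscr Q\cong\mathscr O(q)$ and $H^0(\mathscr Q(-1))=0$. Tensoring \eqref{S:1} with $\mathscr I_\Gamma(a+q)$ we get the exact sequence:
\[H^0\big(\mathscr Q\otimes\mathscr I_\Gamma(a+q)\big)\rightarrow H^1\big(\mathscr I_\Gamma(a)\big)\xrightarrow{(x_1^q,x_2^q,x_3^q)}H^1\big(\mathscr I_\Gamma(a+q)\big)^{\oplus3}.\]
So $\xi$ is the image of a section $\sigma$ of $\mathscr Q(a+q)$ vanishing on $\Gamma$. This section does not vanish identically on $D$: otherwise, by the same sequence for $\mathscr I_D\subset\mathscr I_\Gamma$, the class $\xi$ would come from $H^1(\mathscr I_D(a))=H^1(\mathscr O(a-s))=0$. Choose a coordinate $x_i$ which is not identically zero on $D$. Since $D$ is integral, $\tau=x_i^{s-a-q}\sigma\in H^0(\mathscr Q(s))$ vanishes on $\Gamma$ but not on $D$. Hence the zero scheme $\Delta$ of $\tau|_D$ is finite and contains $\Gamma$.

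The map $v\mapsto(v\wedge\tau)|_D$ gives an exact sequence:
\begin{equation} \label{S:2}
0\rightarrow\mathscr N\rightarrow\mathscr Q\rightarrow\mathscr O_D(s+q)\rightarrow\mathscr O_\Delta\rightarrow0,
\end{equation}
because where $\tau=(f,g)$ in a local trivialization the cokernel is $\mathscr O_D/(f,g)$. The integrality of $D$ is no longer needed, so we may extend scalars and assume that $K$ is algebraically closed. The image of $\mathscr Q$, being a subsheaf of $\mathscr O_D(s+q)$, has depth one at every closed point of its support. By the Auslander--Buchsbaum formula, $\mathscr N$ is therefore locally free, of rank two.

Let $h$ be the class of a line and let $\delta=\deg\Delta$. The total Chern classes of the last three terms of \eqref{S:2} are:
\[c(\mathscr Q)=\frac1{1-qh},\qquad c\big(\mathscr O_D(s+q)\big)=\frac{1+(s+q)h}{1+qh},\qquad c(\mathscr O_\Delta)=1-\delta h^2.\]
It follows that:
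\[c(\mathscr N)=\frac{(1+qh)(1-\delta h^2)}{(1-qh)(1+(s+q)h)}=1-(s-q)h+(s^2+q^2-\delta)h^2.\]
Since $q\le s$ and $H^0(\mathscr N(-1))\subset H^0(\mathscr Q(-1))=0$, Lemma \ref{L:2} applies and gives $\deg\Gamma\le\delta\le s^2+q^2$.
\end{proof}

\section{Proof of the main theorem}

We return to the notation of Section 1.

\begin{proof}[Proof of Theorem \ref{T:1}]
Suppose that $H^0(\mathscr I_C(s))=0$, and consider the Rao module $M=\bigoplus_mH^1(\mathscr I_C(m))$. Each $M_m$ is the cokernel of $R_m\rightarrow H^0(\mathscr O_C(m))$. As $C$ is reduced, $M_m=0$ for $m<0$, and if $C$ is connected then also $M_0=0$.

The plane $H$ contains no $k$-rational point, hence no component of $C_K$. So $\Gamma$ is finite of degree $d$ and we have the exact sequence:
\[0\rightarrow\mathscr I_{C_K}(-1)\xrightarrow{\ \ell\ }\mathscr I_{C_K}\rightarrow\mathscr I_\Gamma\rightarrow0,\]
where $\mathscr I_\Gamma\subset\mathscr O_H$. Since cohomology commutes with field extension, we obtain an exact sequence and an inclusion of graded modules:
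\begin{gather}
0\rightarrow H^0\big(\mathscr I_\Gamma(s)\big)\rightarrow(M_K)_{s-1}\xrightarrow{\ \ell\ }(M_K)_s, \label{S:3}\\
M_K/\ell M_K\subset\bigoplus\nolimits_mH^1\big(\mathscr I_\Gamma(m)\big). \label{S:4}
\end{gather}

By hypothesis $H^0(\mathscr I_\Gamma(s))\ne0$, so by \eqref{S:3} we can apply Lemma \ref{L:1}. Together with \eqref{S:4}, it provides a power $q$ of $p$ and an integer $a\le s-q$ such that $M_a\ne0$ and some nonzero class in $H^1(\mathscr I_\Gamma(a))$ is killed by $x_1^q,x_2^q,x_3^q$. From $M_a\ne0$ we get $q\le s$, and $q<s$ if $C$ is connected. Proposition \ref{P:1} now gives:
\[d\le s^2+q^2.\]

In cases (1) and (3) we have $q<p$, so $q=1$ and $d\le s^2+1$. In cases (2) and (4) we have $q<p^{n+1}$, so $q\le p^n$ and $d\le s^2+p^{2n}$. Each of these contradicts the hypothesis on $d$. Finally, $s^2+p^{2n}\le s^2+(s-1)^2=2s^2-2s+1$ in case (2) and $s^2+p^{2n}\le2s^2$ in case (4), which accounts for the assertions in parentheses.
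\end{proof}

\begin{remark}
In characteristic $0$ the proof of Lemma \ref{L:1} works with $q=1$ and $b=j$, so the same argument proves Theorem \ref{T:0}.
\end{remark}

\section{Example}

We close by checking that, on the curves which Bonacini used to prove sharpness, our argument finds the right power of $p$. This section is not used in the proof.

\begin{ex}
Let $q=p^n<s$ and let $\mathscr E$ be the pull-back of a null-correlation bundle by $F^n$, where $F$ is the absolute Frobenius of $\mathbb P^3$. It is shown in \cite[Section 5]{Bon2} that a general section of $\mathscr E(s)$ vanishes on a smooth connected curve $C$ of degree $s^2+q^2$, which lies on no surface of degree $s$ although $\Gamma$ lies on an integral curve of degree $s$. From the exact sequences:
\begin{gather*}
0\rightarrow\mathscr O_{\mathbb P^3}(-2s)\rightarrow\mathscr E(-s)\rightarrow\mathscr I_C\rightarrow0,\\
0\rightarrow\mathscr O_{\mathbb P^3}(-q)\rightarrow(F^n)^{\star}\big(\Omega_{\mathbb P^3}(1)\big)\rightarrow\mathscr E\rightarrow0
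\end{gather*}
and the pull-back of the Euler sequence, the Rao module $M$ is $R/(x_0^q,\dots,x_3^q)$, with its generator placed in degree $s-q$. Hence $M_K/\ell M_K$ is $K[x_1,x_2,x_3]/(x_1^q,x_2^q,x_3^q)$, with the same shift.

Suppose that a power $q'$ of $p$ and the class of a nonzero form $g$ satisfy the conclusion of Lemma \ref{L:1}. Then $gx_i^{q'}$ has degree at most $q$ and lies in $(x_1^q,x_2^q,x_3^q)$, so it is a scalar multiple of $x_i^q$ for each $i$. This forces $g$ to be constant and $q'=q$. Thus $\xi$ is a generator of $M_K/\ell M_K$, and equality holds in Proposition \ref{P:1}.
\end{ex}

\begin{thebibliography}{9}

\bibitem{Bon1} P. Bonacini, \emph{Plane sections of space curves in positive characteristic}, Le Matematiche \textbf{61} (2006), 3--11.

\bibitem{Bon2} P. Bonacini, \emph{Laudal's Lemma in positive characteristic}, J. Algebraic Geom. \textbf{18} (2009), 459--475.

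\bibitem{Bon3} P. Bonacini, \emph{On the lifting problem in $\mathbb P^4$ in characteristic $p$}, arXiv:1109.1738.

\bibitem{GP} L. Gruson and C. Peskine, \emph{Section plane d'une courbe gauche: postulation}, Enumerative geometry and classical algebraic geometry (Nice, 1981), Progr. Math. \textbf{24}, Birkh\"auser, 1982, 33--35.

\bibitem{Har} R. Hartshorne, \emph{The genus of space curves}, Ann. Univ. Ferrara Sez. VII \textbf{40} (1994), 207--223.

\bibitem{HU} C. Huneke and B. Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem{Lau} O. A. Laudal, \emph{A generalized trisecant lemma}, Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. \textbf{687}, Springer, 1978, 112--149.

\bibitem{Str} R. Strano, \emph{Sulle sezioni iperpiane delle curve}, Rend. Sem. Mat. Fis. Milano \textbf{57} (1987), 125--134.

\end{thebibliography}

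\end{document}
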